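\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ph}{\mathrm{Ph}}
\newcommand{\Map}{\mathrm{Map}}

\title{Relative phantom maps and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\baselineskip.525cm

\begin{abstract}
  We give a short proof of the theorem of Kishimoto and Matsushita that a rational homotopy equivalence induces a surjection on relative phantom maps, using only homotopy lifting and the pigeonhole principle. We also show that their variant for suspensions needs a different hypothesis, and prove it in corrected form.
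\end{abstract}

\maketitle


\section{Introduction}

Let $X$ be a \emph{finite type source}, that is, a connected CW-complex with finitely many cells in each dimension, and let $X^n$ be its $n$-skeleton. All maps and homotopies are pointed unless we say otherwise. Following Iriye, Kishimoto and Matsushita \cite{IKM}, we call $h\colon X\to Y$ a \emph{relative phantom map} to $\varphi\colon B\to Y$ if for every $n$ there is $b\colon X^n\to B$ with $h\vert_{X^n}\simeq\varphi\circ b$. We call it \emph{trivial} if $h$ itself factors through $\varphi$ up to homotopy. The homotopy classes of relative phantom maps form a set $\Ph(X,\varphi)$. For $B=*$ this is the set $\Ph(X,Y)$ of classical, or \emph{absolute}, phantom maps, for which we refer to \cite{M}.

A path-connected space with finitely generated homotopy groups is called a \emph{finite type target}. Absolute phantom maps into such spaces are controlled by rational homotopy, as the following theorem shows.

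\begin{theorem}[McGibbon-Roitberg \cite{MR}]
  \label{MR}
  Let $X$ be a finite type source and $f\colon Y\to Y'$ a map of finite type targets which is surjective on $\pi_n\otimes\Q$ for all $n\ge 2$. Then $f_*\colon\Ph(X,Y)\to\Ph(X,Y')$ is surjective.
\end{theorem}

The main theorem of Kishimoto and Matsushita \cite{KM} is a relative counterpart. We cite the arXiv version of their paper throughout.

\begin{theorem}[Kishimoto-Matsushita {\cite[Theorem 1.5]{KM}}]
  \label{KM}
  Let $X$ be a finite type source and let $B\xrightarrow{\varphi}Y\xrightarrow{f}Y'$ be maps of simply-connected finite type targets, where $f$ is a rational homotopy equivalence. Then
  $$f_*\colon\Ph(X,\varphi)\to\Ph(X,f\circ\varphi)$$
  is surjective.
\end{theorem}

The proof in \cite{KM} has two stages. The first treats the case where $f$ is the inclusion of a fiber. It finds a lift by Theorem \ref{MR}, and corrects that lift by means of the Puppe action, two inverse limits of finite sets and the Milnor exact sequence. The second is an induction along a principal Moore-Postnikov tower of $f$, followed by another use of the Milnor sequence.

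Our aim is to replace all of this by a single induction over the skeleta of $X$. It uses no Postnikov decomposition, no $\varprojlim^1$ and no earlier result on phantom maps. It also proves more, since the spaces $B,Y,Y'$ need not be simply-connected or of finite type.

\begin{theorem}
  \label{main 1}
  Let $X$ be a finite type source and let $B\xrightarrow{\varphi}Y\xrightarrow{f}Y'$ be any maps. If the homotopy fiber of $f$ is path-connected and has finite homotopy groups, then
  $$f_*\colon\Ph(X,\varphi)\to\Ph(X,f\circ\varphi)$$
  is surjective.
\end{theorem}

The use of finiteness to pass from skeleta to the whole complex is an old idea. Our induction is the usual proof of K\H{o}nig's lemma, which is also an ingredient of \cite{KM} (see Lemmas 4.1 and 4.5 there). Compactness arguments for maps into spaces with finite homotopy groups go back to Sullivan \cite{S}; see also Kahn \cite{K}. The simplification comes from what is counted. We make $f$ a fibration and count \emph{strict} lifts of a map $h\colon X\to Y'$ up to \emph{vertical} homotopy. Gluing ordinary homotopy classes would give a map whose composite with $f$ is only known to be homotopic to $h$ on each skeleton. Gluing strict lifts gives a lift of $h$, and there is nothing left to correct.

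There are two companion results in \cite{KM}. The first, \cite[Proposition 1.4]{KM}, extends a vanishing criterion of Gray, and it follows from the same induction. We write $\pi_n(Y,B)$ for the relative homotopy groups of $\varphi$, and we make explicit the finite generation that is used in its proof in \cite{KM}.

\begin{proposition}
  \label{main 2}
  Let $X$ be a finite type source and $\varphi\colon B\to Y$ a map of path-connected spaces. Suppose that for each $n\ge 1$ the group $\pi_{n+1}(Y,B)$ is finitely generated with trivial $\pi_1(B)$-action, and that $H^n(X;\Q)$ or $\pi_{n+1}(Y,B)\otimes\Q$ vanishes. Then all relative phantom maps from $X$ to $\varphi$ are trivial.
\end{proposition}

The second, \cite[Theorem 1.6]{KM}, asserts that when $X$ is a suspension, it is enough in Theorem \ref{KM} that $f$ be surjective on rational homotopy groups. This is false as stated (Example \ref{counterexample}). Its proof uses surjectivity on the \emph{relative} rational homotopy groups, which does not follow from the hypothesis. With that assumption instead, the result is true, and we deduce it from Theorem \ref{MR} by one homotopy pullback.

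\begin{theorem}
  \label{main 3}
  Let $A$ be a finite type source and let $B\xrightarrow{\varphi}Y\xrightarrow{f}Y'$ be maps of simply-connected finite type targets. If $f_*\colon\pi_n(Y,B)\otimes\Q\to\pi_n(Y',B)\otimes\Q$ is surjective for all $n\ge 3$, then
  $$f_*\colon\Ph(\Sigma A,\varphi)\to\Ph(\Sigma A,f\circ\varphi)$$
  is surjective.
\end{theorem}

Section 2 contains the counterexample. Section 3 records two elementary facts on lifts. Section 4 gives the proofs, beginning with those of Theorems \ref{main 1} and \ref{KM}, which depend on Section 3 alone. Section 5 states a remaining problem.


\section{An example}

The following example shows that rational surjectivity of $f$ is not enough in Theorem \ref{KM}, even for a suspension $X$.

\begin{example}
  \label{counterexample}
  By Gray \cite{G}, there is a non-trivial absolute phantom map $\C P^\infty\to S^3\simeq\Omega BS^3$. Put $X=Y'=\Sigma\C P^\infty$. The adjoint $\theta\colon X\to BS^3$ is again a non-trivial absolute phantom map. Let $f\colon Y\to X$ be the homotopy fiber of $\theta$, and put $B=Y$ and $\varphi=1_Y$.

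  Every map from a sphere to $X$ lands in a skeleton, so $\theta$ is zero on homotopy groups. Hence there are exact sequences
  $$0\to\pi_n(S^3)\to\pi_n(Y)\xrightarrow{f_*}\pi_n(X)\to 0.$$
  Thus $B,Y,Y'$ are simply-connected finite type targets, and $f$ is surjective on homotopy groups, even integrally.

  Since $\theta\vert_{X^n}\simeq *$, the inclusion $X^n\to X$ factors through $f$ up to homotopy for each $n$. So $1_X\in\Ph(X,f\circ\varphi)$. But if $f\circ k\simeq 1_X$ for some $k\colon X\to Y$, then $\theta\simeq\theta\circ f\circ k\simeq *$, a contradiction. Therefore $f_*\colon\Ph(X,\varphi)\to\Ph(X,f\circ\varphi)$ is not surjective.
\end{example}

Here $\pi_4(Y,B)=0$ and $\pi_4(Y',B)\cong\pi_3(S^3)\cong\Z$, so the hypothesis of Theorem \ref{main 3} fails, as it must.


\section{Lifts}

Fix a Hurewicz fibration $f\colon Y\to Y'$ with fiber $F$, a finite type source $X$ and a map $h\colon X\to Y'$. We take the basepoint of $X$ to be a $0$-cell and put $X^{-1}=*$. A \emph{lift over $X^n$} is a map $s\colon X^n\to Y$ such that $f\circ s$ is equal to $h\vert_{X^n}$. A homotopy through lifts is called \emph{vertical}.

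\begin{lemma}
  \label{extension}
  Let $s$ be a lift over $X^m$ and $t$ a lift over $X^n$, where $n\le m$. If $s\vert_{X^n}$ is vertically homotopic to $t$, then $s$ is homotopic to a lift that extends $t$.
\end{lemma}

\begin{proof}
  Apply the homotopy lifting property for the CW-pair $(X^m,X^n)$ to the constant homotopy of $h\vert_{X^m}$, starting at $s$ and using the given homotopy on $X^n$.
\end{proof}

\begin{lemma}
  \label{finite}
  Suppose that $F$ is path-connected and has finite homotopy groups. Then for $n\ge 0$, the lifts over $X^n$ that extend a given lift over $X^{n-1}$ fall into finitely many vertical homotopy classes.
\end{lemma}

\begin{proof}
  Consider an $n$-cell outside $X^{n-1}$, with characteristic map $\chi\colon D^n\to X$. The extensions over this cell are the sections of the pullback of $f$ along $h\circ\chi$ with prescribed values on $S^{n-1}$. As $D^n$ is contractible, this pullback is fiber homotopy equivalent to $D^n\times F$ \cite[Corollary 4.63]{H}. So the space of such sections is weakly equivalent to a fiber of the restriction fibration
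  $$\Map(D^n,F)\to\Map(S^{n-1},F)$$
  of unpointed mapping spaces. Such a fiber is empty or equivalent to $\Omega^nF$. Hence there are at most $|\pi_n(F)|$ extensions over the cell, up to vertical homotopy fixed on its boundary. These homotopies can be performed on all $n$-cells at once, and there are finitely many $n$-cells.
\end{proof}


\section{Proofs}

\begin{proof}[Proof of Theorem \ref{main 1}]
  Replacing $Y$ by the mapping path space of $f$, we may assume that $f$ is a fibration. Let $h\colon X\to Y'$ be a relative phantom map to $f\circ\varphi$. Call a lift of $h$ over $X^m$ \emph{admissible} if it is homotopic to $\varphi\circ b$ for some $b\colon X^m\to B$. Admissibility is preserved by homotopy and by restriction to lower skeleta. There is an admissible lift over every $X^m$: choose a homotopy $f\circ\varphi\circ b\simeq h\vert_{X^m}$, and lift it starting at $\varphi\circ b$.

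  Call a lift over $X^n$ \emph{good} if it extends to an admissible lift over $X^m$ for every $m\ge n$. By the above, the unique lift over $X^{-1}$ is good. We claim that every good lift $s$ over $X^{n-1}$ extends to a good lift over $X^n$.

  For each $m>n$, choose an admissible lift $s_m$ over $X^m$ extending $s$. By Lemma \ref{finite} and the pigeonhole principle, there is an infinite set $M$ such that the lifts $s_m\vert_{X^n}$ for $m\in M$ are all vertically homotopic. Let $t$ be one of them, so that $t$ extends $s$. By Lemma \ref{extension}, each $s_m$ with $m\in M$ is homotopic to a lift extending $t$, and this lift is admissible. Since $M$ is unbounded, $t$ is good. This proves the claim.

  By induction we get good lifts over all skeleta, each extending the previous one. Their union is a map $\tilde{h}\colon X\to Y$ with $f\circ\tilde{h}=h$. Good lifts are admissible, so $\tilde{h}$ is a relative phantom map to $\varphi$.
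\end{proof}

\begin{proof}[Proof of Theorem \ref{KM}]
  The homotopy fiber $F$ of $f$ is path-connected because $Y$ and $Y'$ are simply-connected. The kernels and cokernels of $f_*\colon\pi_*(Y)\to\pi_*(Y')$ are finitely generated torsion abelian groups, hence finite. By the homotopy exact sequence, every $\pi_n(F)$ is finite, and Theorem \ref{main 1} applies.
\end{proof}

We turn to the two companion results.

\begin{proof}[Proof of Proposition \ref{main 2}]
  We may assume that $\varphi$ is a fibration and, after collapsing a maximal tree, that $X^0=*$. Given a relative phantom map $h$ to $\varphi$, run the induction in the proof of Theorem \ref{main 1} with $(1_B,\varphi)$ in place of $(\varphi,f)$, starting from $X^0$. It produces a lift of $h$ to $B$, provided that at each stage $n\ge 1$ the lifts $s_m\vert_{X^n}$ fall into finitely many vertical homotopy classes.

  By the hypothesis on the action, the $n$-th homotopy groups of the fibers of $\varphi$ form a constant local system on $B$, whose value is the abelian group $\pi=\pi_{n+1}(Y,B)$. The lifts $s_m$ agree on $X^{n-1}$ and are defined on $X^{n+1}$. So obstruction theory \cite[Chapter VI]{W} assigns to each $s_m$ its difference class from $s_{n+1}$ in $H^n(X;\pi)$, and two lifts with the same class are vertically homotopic over $X^n$. The group $H^n(X;\pi)$ is finitely generated and rationally trivial, hence finite.
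\end{proof}

\begin{proof}[Proof of Theorem \ref{main 3}]
  Let $F$ and $F'$ be the homotopy fibers of $\varphi$ and $f\circ\varphi$, and let $g\colon F\to F'$ be induced by $f$. These spaces are finite type targets, and $g$ is surjective on $\pi_n\otimes\Q$ for $n\ge 2$ by assumption. Consider the commutative diagram
  $$\xymatrix{\Omega Y\ar[r]^{\Omega f}\ar[d]_\delta&\Omega Y'\ar[r]\ar[d]^{\delta'}&\ast\ar[d]\\
  F\ar[r]^g&F'\ar[r]&B}$$
  in which $\delta$ and $\delta'$ are the inclusions of the fibers of $F\to B$ and $F'\to B$. The right square and the outer rectangle are homotopy pullbacks, hence so is the left square.

  The sequence $[A^n,\Omega B]\to[A^n,\Omega Y]\xrightarrow{\delta_*}[A^n,F]$ is exact and $(\Sigma A)^{n+1}=\Sigma(A^n)$. So, as observed in \cite{IKM}, a map $k\colon A\to\Omega Y$ is adjoint to a relative phantom map to $\varphi$ if and only if $\delta\circ k$ is an absolute phantom map. The same holds for $f\circ\varphi$ and $\delta'$.

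  Now let $k'\colon A\to\Omega Y'$ be adjoint to an element of $\Ph(\Sigma A,f\circ\varphi)$. By Theorem \ref{MR}, there is an absolute phantom map $u\colon A\to F$ with $g\circ u\simeq\delta'\circ k'$. The left square gives $k\colon A\to\Omega Y$ with $\delta\circ k\simeq u$ and $\Omega f\circ k\simeq k'$. The adjoint of $k$ is the required element of $\Ph(\Sigma A,\varphi)$.
\end{proof}


\section{A further problem}

The condition in Theorem \ref{main 1} involves $f$ alone and works for every $\varphi$. Theorems \ref{MR} and \ref{main 3} show that less is needed for particular $\varphi$ or $X$, while Example \ref{counterexample} shows that the answer can depend on $\varphi$: the map $f$ there induces a surjection when $B=*$, but not when $\varphi=1_Y$.

\begin{problem}
  Characterize the pairs of maps $B\xrightarrow{\varphi}Y\xrightarrow{f}Y'$ of simply-connected finite type targets for which $f_*\colon\Ph(X,\varphi)\to\Ph(X,f\circ\varphi)$ is surjective for every finite type source $X$.
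\end{problem}

For $\varphi=1_Y$, surjectivity means that all relative phantom maps to $f$ are trivial, so this case is the subject of \cite[Problem 5.2]{KM}.


\end{document}
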